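\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\cal C}}
\def\CO{{\cal O}}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}
\def\cl{\mathop{\rm cl}\nolimits}
\def\hk{\mathop{\rm hk}\nolimits}
\def\half{{\textstyle\frac12}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{Def}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{proof}[1][{}]{\par\smallskip\noindent\textit{Proof #1: }\ }{\hfill$\Box$\par\smallskip}

\begin{document}
\begin{center}
{\Large\bf Skein theory and the centre of the\\[1mm] generalised Hecke algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
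\vskip 5mm

\begin{abstract}
Homfly tangles with $n$ strings running up and $p$ running down form an algebra $H_{n,p}$, and encircling the strings maps the skein of the annulus into its centre. Morton showed that this map is onto for the Hecke algebra $H_{n,0}$, and conjectured that it is always onto. I prove the conjecture over his coefficient ring, and over every commutative algebra over that ring.

The central elements concerned are the supersymmetric polynomials in the Murphy operators, which make sense for all values of the parameters. I determine exactly the fields and parameters for which they give the whole centre of every $H_{n,p}$. They fail to do so precisely when the quantum characteristic is finite and the value of a loop is, up to sign, a quantum integer with the corresponding framing factor. In particular the Jung--Kim description of the centre of the walled Brauer algebra breaks down in every positive characteristic.
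\end{abstract}

\section*{Introduction.}

Oriented tangles with $n$ strings running up and $p$ running down form an algebra $H_{n,p}$ when taken modulo the Homfly relations. This is the Hecke algebra $H_n$ if $p=0$, and in general it is a deformation, in two parameters $v$ and $s$, of the walled Brauer algebra.

Central elements are easy to draw. Any element of the skein $\CC$ of the annulus can be placed as a belt around the $n+p$ strings, and this gives a homomorphism $\psi_{n,p}$ from $\CC$ to the centre. For example $H_{1,1}$ is spanned by $1$ and a tangle $E$ with $E^2=\delta E$, and a belt of one string gives
\[\delta+(s-s^{-1})^2(\delta-E).\]

Morton \cite{Murphy} found elements of $\CC$ which $\psi_{n,0}$ carries to the power sums of the Murphy operators, and deduced from \cite{DJ} that $\psi_{n,0}$ is onto. In \cite{Power} he extended the formula to $H_{n,p}$, where supersymmetric polynomials take the place of symmetric ones, and conjectured that $\psi_{n,p}$ is always onto. His coefficient ring $\Lambda$ is $\Z[v^{\pm1},s^{\pm1}]$ with all $s^k-s^{-k}$, $k\ge1$, inverted. Jung and Kim \cite{JK} proved the conjecture after extending scalars to the field ${\bf C}(v,s)$, where the algebra is semisimple.

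For the undeformed algebra over $\bf C$, Sartori and Stroppel \cite{SS} and Jung and Kim conjectured that the supersymmetric polynomials give the centre for every $\delta$. Jung and Kim proved the semisimple case, and Chavli, De Visscher, Parker, Salmon and Wilson \cite{Chavli} the case $p=1$. Hirota \cite{Hirota} has recently proved the whole of this conjecture, in characteristic zero, through Khovanov's arc algebras. For $H_n$ itself no restriction on the coefficients is needed, by the theorem of Francis and Graham \cite{FG}, and Hu, Mathas, Shi and Webster \cite{HMSW} have obtained the analogue for cyclotomic Hecke algebras over any field, with $q\neq1$. All this suggests that the centre of $H_{n,p}$ should be supersymmetric whatever the coefficients.

In this paper I prove Morton's conjecture over $\Lambda$, and show that the wider statement is false. Over a field it holds for all $n$ and $p$ unless a quantum integer $[e]$ and one of the elements $(v^{-1}s^d-vs^{-d})/(s-s^{-1})$ both vanish, and then it fails for most large $n$ and $p$. The positive part contains the theorems of Jung--Kim and Hirota, and does not use them.

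Section 1 sets up the skeins, and section 2 states the results and makes the first reductions. In section 3 I find the exact denominator of a central idempotent, by an interpolation in one direction and by closing off a string in the other. The bookkeeping uses the weight diagrams of Brundan and Stroppel \cite{BS} and Cox and De Visscher \cite{CD}. The moves on these diagrams are the familiar ones from their translation functors, although no Morita equivalence is needed here.

Section 4 turns the same denominators against the wider statement. At a root of unity they produce more central elements of low order than there are supersymmetric functions to account for them.

\section{The skein models.}

Write $z=s-s^{-1}$ and $\delta=(v^{-1}-v)/z$, and set
\[\Lambda_0=\Z[v^{\pm1},s^{\pm1},\delta]\ \subset\ \Lambda\ \subset\ \F={\bf Q}(v,s).\]
A {\em coefficient ring} is a commutative $\Lambda_0$-algebra, that is, a commutative ring with units $v,s$ and an element $\delta$ such that $z\delta=v^{-1}-v$. The case $z=0$ is allowed. The elements
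\[[k]=\frac{s^k-s^{-k}}{z},\qquad \epsilon_d=\frac{v^{-1}s^d-vs^{-d}}{z}=s^d\delta+v[d]\]
lie in $\Lambda_0$. When $v=s=1$ they become $k$ and $\delta+d$.

Framed oriented tangles in a rectangle are taken modulo three relations. A positive crossing minus a negative one is $z$ times their smoothing, a positive curl is $v^{-1}$, and a disjoint loop is $\delta$. The orientations along the bottom and top are recorded by words $w,w'$ in $\up$ and $\dn$, and I write $f:w\to w'$ for an element of the skein. In a product $fg$ the tangle $f$ is above $g$, while $f\otimes g$ has them side by side. A {\em cap} is an arc with both ends at the bottom.

Call a diagram {\em reduced} if it has no closed curves, no arc crosses itself, and no two arcs cross twice. Any choice of one reduced diagram for each oriented matching of the boundary points is a basis of the skein. This is due to Turaev and to Morton and Traczyk; see \cite[theorem 1.2]{Brundan}. It is stated there with $z$ invertible, but the reduction of a tangle to this form never divides by $z$. So it holds over $\Lambda_0$, and hence over every coefficient ring.

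The algebra $H_{n,p}$ is the skein with $w=w'=\up^n\dn^p$, and $Z_{n,p}$ is its centre. When the coefficient ring $R$ needs to be shown I write $H_{n,p}(R)$ and so on. The elements which factor through $\up^{n-1}\dn^{p-1}$ span an ideal $J$, taken to be $0$ if $np=0$, and there is the standard decomposition
\[H_{n,p}=(H_n\otimes H_p)\oplus J,\qquad H_{n,p}/J\cong H_n\otimes H_p,\]
as in \cite{KM,RS}. Let $\iota:\up^{n-1}\dn^{p-1}\to\up^n\dn^p$ be the identity with a cup inserted in the middle. The basis shows that $\iota f=0$ only if $f=0$.

\begin{lemma}\label{rho} For $n,p\ge1$ the equation $x\iota=\iota\rho(x)$ defines an algebra homomorphism $\rho:Z_{n,p}\to Z_{n-1,p-1}$, with kernel $\{x\in Z_{n,p}:xJ=0\}$.
\end{lemma}
\begin{proof} If $n=p=1$ then $x\iota$ is a scalar multiple of $\iota$, and the result is clear. Otherwise cross one end of the cup with a neighbouring string of the same orientation and cap off the two middle points. This produces a curl, so after rescaling we have $\iota^*$ with $\iota^*\iota=1$. Put $\rho(x)=\iota^*x\iota$. For every $f:\up^{n-1}\dn^{p-1}\to\up^n\dn^p$ we have
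\[xf=x(f\iota^*)\iota=f\rho(x).\]
Taking $f=\iota$ and $f=\iota h$ shows that $\rho$ is a homomorphism into the centre. If $\rho(x)=0$ then $xJ=0$. If $xJ=0$ then $x\iota=x(\iota\iota^*)\iota=0$.
\end{proof}

\subsection{The Murphy operators.}

In terms of Artin's generators, with the strings oriented by the word $\up^n\dn^p$, take the commuting braids
\[T(j)=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1},\qquad
U(k)=(\sigma_{n+k-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n+k-1})^{-1}\]
for $1\le j\le n$ and $1\le k\le p$. Switching crossings shows that each is congruent to $1$ modulo $z$. Since $v^2-1=-zv\delta$, the next elements are defined over $\Lambda_0$.

\begin{Def} The {\em Murphy operators} of $H_{n,p}$ are
\[M(j)=\frac{T(j)-1}{z},\qquad M(n+k)=\frac{v^2U(k)-1}{z}.\]
Write $S_{n,p}$ for the subalgebra generated by the coefficients $g_m$ of
\[G(u)=\frac{\prod_{k=1}^p(u-M(n+k))}{\prod_{j=1}^n(u-M(j))}=u^{p-n}(1+g_1u^{-1}+g_2u^{-2}+\cdots).\]
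\end{Def}

Thus $S_{n,p}$ consists of the supersymmetric polynomials in the two sets of Murphy operators \cite{Macdonald,Stembridge}. When $v=s=1$ the operators are the Jucys--Murphy elements of \cite{JK}, with the sign of the last $p$ reversed.

Let $\CC^+\subset\CC$ be spanned by the closed braids. Over $\Lambda$ it is generated by the closures $h_m$ of the single row idempotents \cite{Murphy}. Put $H(t)=\sum h_mt^m$ and $\sum P_mt^m/m=\ln H(t)$. Morton's formula \cite[theorem 1]{Power} is
\begin{equation}\label{morton}
\psi_{n,p}(P_m)-\langle P_m\rangle=(s^m-s^{-m})\Big(v^{-m}\sum_jT(j)^m-v^m\sum_kU(k)^m\Big),
\end{equation}
where $\langle\ \rangle$ is evaluation in the plane.

\begin{lemma}\label{natural} Over any $\Lambda$-algebra $S_{n,p}=\psi_{n,p}(\CC^+)$. Over any coefficient ring $G(u)f=fG(u)$ for all $f:\up^{n'}\dn^{p'}\to\up^n\dn^p$. In particular $S_{n,p}\subset Z_{n,p}$ and $\rho(g_m)=g_m$.
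\end{lemma}
\begin{proof} Put $\Gamma(t)=\prod(1-vU(k)t)/\prod(1-v^{-1}T(j)t)$. Exponentiating (\ref{morton}) gives
\[\psi_{n,p}(H(t))\,\Gamma(s^{-1}t)=\langle H(t)\rangle\,\Gamma(st).\]
We can solve this recursively for the coefficients of $\Gamma$, dividing only by $s^m-s^{-m}$. Moreover
\[\Gamma(t)=(1-v^{-1}t)^{p-n}\Big(1+\sum g_m\Big(\frac{zt}{v-t}\Big)^m\Big),\]
and this change of variable is invertible over $\Lambda$. This proves the first statement. It also shows that $g_m$ is the image of an element of $\CC^+$ which depends only on $m$ and $n-p$. A belt slides past any tangle, so $g_mf=fg_m$ over $\Lambda$. The skeins are free, so the identity holds over $\Lambda_0$ and over every coefficient ring.
\end{proof}

\subsection{Generic parameters.}

For a partition $\lambda$ let $\lambda^{(c)}$ be the number of its cells with content $c$, and let $\hk(\lambda)$ be the product of $[h]$ over its hook lengths $h$. I use the following standard facts about $H_n$, \cite{DJ,GP}. There is a central idempotent $I_\lambda\in H_n(\F)$ for each partition of $n$, and $\hk(\lambda)I_\lambda$ is defined over $\Z[s^{\pm1}]$. Over a field where no $[k]$, $k\geq1$, vanishes, $I_\lambda H_n$ is a full matrix algebra, and restriction to $H_{n-1}$ removes one cell, without multiplicity. A symmetric polynomial in the $T(j)$ acts on $I_\lambda$ by substituting the values $s^{2c}$ for the contents $c$ of the cells. Write $I_{\lambda,\mu}=I_\lambda\otimes I_\mu$.

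Put
\[\xi_c=\frac{s^{2c}-1}{z},\qquad \eta_c=\frac{v^2s^{-2c}-1}{z},\qquad
G_{\lambda,\mu}(u)=\prod_c\frac{(u-\eta_c)^{\mu^{(c)}}}{(u-\xi_c)^{\lambda^{(c)}}}.\]
Then, with $\doteq$ denoting equality up to a unit of $\Lambda_0$,
\begin{equation}\label{diff}
\xi_c-\xi_{c'}\doteq\eta_c-\eta_{c'}\doteq[c-c'],\qquad \xi_c-\eta_{c'}\doteq\epsilon_{c+c'}.
\end{equation}
Crossings between oppositely oriented strings of a braid can be switched modulo $J$. Hence $U(k)\equiv1\otimes T(k)^{-1}$, and for $|\lambda|=n$, $|\mu|=p$ we get
\begin{equation}\label{modJ}
G(u)I_{\lambda,\mu}\equiv G_{\lambda,\mu}(u)I_{\lambda,\mu}\pmod J.
\end{equation}

The algebra $H_{n,p}(\F)$ is split semisimple \cite{KM,RS}. Its primitive central idempotents $\Pi_{\alpha,\beta}$ are indexed by the {\em labels} $(\alpha,\beta)$, which are the pairs of partitions with $|\alpha|=n-k$ and $|\beta|=p-k$ for some $k\ge0$. Writing $\pi(n)$ for the number of partitions of $n$, there are
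\[r(n,p)=\sum_{k=0}^{\min(n,p)}\pi(n-k)\,\pi(p-k)\]
of them. Those with $k=0$ are the {\em top labels}. For a top label $\Pi_{\lambda,\mu}J=0$ and $\Pi_{\lambda,\mu}\equiv I_{\lambda,\mu}$ modulo $J$. The other idempotents lie in $J$, and $\rho$ preserves their labels. So (\ref{modJ}) and lemma \ref{natural} give
\[G(u)\Pi_{\alpha,\beta}=G_{\alpha,\beta}(u)\Pi_{\alpha,\beta}\]
for every label. I shall regard central elements over subrings of $\F$ as functions on the set of labels.

\section{The centre and the Murphy operators.}

\begin{Def} A prime ideal in a coefficient ring is {\em resonant} if it contains both some $[e]$ with $e\ge1$ and some $\epsilon_d$ with $d\in\Z$. A field is resonant if its zero ideal is.
\end{Def}

For a field with $z\ne0$ this says that $s$ is a root of unity and $v^2$ is a power of $s^2$. For a field with $v=s=1$ it says that the characteristic is positive and $\delta$ lies in the prime field.

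\begin{theorem}\label{conj} Over $\Lambda$, and over every commutative $\Lambda$-algebra, the centre of $H_{n,p}$ is $\psi_{n,p}(\CC^+)$. It is free of rank $r(n,p)$.
\end{theorem}

\begin{theorem}\label{good} If the coefficient ring has no resonant prime then $Z_{n,p}=S_{n,p}$ for all $n$ and $p$.
\end{theorem}

\begin{theorem}\label{bad} Let the coefficient ring be a field, or a localisation of $\Lambda_0$, and suppose that it has a resonant prime, containing $[e]$. There is $n_0$, depending only on $e$, such that $Z_{n,p}\ne S_{n,p}$ whenever $n\ge n_0$ and $(\ln n)^9\le p\le n$.
\end{theorem}

\begin{corollary} Over a field, the supersymmetric polynomials in the Murphy operators give the centre of every $H_{n,p}$ if and only if the field is not resonant.
\end{corollary}

Theorem \ref{bad} applies also to $\Lambda_0$ and to $\Z[v^{\pm1},s^{\pm1},z^{-1}]$. So, in contrast to the case $p=0$, the denominators in Morton's ring are really needed. Theorems \ref{conj} and \ref{good} are proved in section \ref{beads}, and theorem \ref{bad} in section \ref{roots}.

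For a prime $\gp$ of $\Lambda_0$ write $\CO_\gp\subset\F$ for the local ring. The first step is to pass between rings and fields.

\begin{lemma}\label{lift} Let $K$ be a field and $\gp$ the kernel of $\Lambda_0\to K$. Then
\[\dim S_{n,p}(K)\le r(n,p)\le\dim Z_{n,p}(K).\]
If $S_{n,p}(K)=Z_{n,p}(K)$ then $S_{n,p}(R)=Z_{n,p}(R)$ for every $\CO_\gp$-algebra $R$. In that case any elements of $S_{n,p}(\CO_\gp)$ which give a basis over $K$ give a basis over $R$.
\end{lemma}
\begin{proof} The space $S_{n,p}$ is spanned by the monomials in the $g_m$, while $Z_{n,p}$ is the kernel of the map which lists the commutators with a basis. Both are defined over $\Lambda_0$, and ranks can only fall on passing from $\F$ to $K$. This gives the inequalities.

If the two spaces agree, choose elements of $S_{n,p}(\CO_\gp)$ which give a basis over $K$. They are a basis of a direct summand $A$ of $H_{n,p}(\CO_\gp)$. The commutator map on the free module $H_{n,p}(\CO_\gp)/A$ is injective modulo $\gp$, so it is split injective. Hence $Z_{n,p}(R)=A\otimes R\subset S_{n,p}(R)$.
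\end{proof}

One half of the non-resonant case comes straight from the Hecke algebras.

\begin{lemma}\label{split} Suppose that $\gp$ contains no $\epsilon_d$, and let $K$ be its residue field. Then the sum $\Pi$ of the top idempotents $\Pi_{\lambda,\mu}$ lies in $S_{n,p}(\CO_\gp)$, and every $x\in Z_{n,p}(K)$ with $xJ=0$ lies in $S_{n,p}(K)$.
\end{lemma}
\begin{proof} By (\ref{diff}) the function $G_{\alpha,\beta}$ is in lowest terms modulo $\gp$, so it has $|\alpha|$ poles. For a top label and any other label which is not top there is therefore some $g_m$ whose two values differ by a unit. The kernels of the two evaluations on $S_{n,p}(\CO_\gp)$ are then comaximal, and the Chinese remainder theorem gives $\Pi$. We have $\Pi J=0$, and $1-\Pi\in J$ because $J$ is a direct summand.

Write $G=F_-/F_+$, where $F_+(u)=\prod_{j\le n}(u-M(j))$. The vanishing of the coefficients of $u^{-1},\ldots,u^{-n}$ in $F_+G$ is a system of $n$ linear equations, with coefficients in $S_{n,p}$, for the $n$ lower coefficients of $F_+$. Its determinant is a unit at each top label. For otherwise, modulo $\gp$, there would be a nonzero polynomial $A$ of degree less than $n$ and a polynomial $B$ with $AF_-/F_+-B=O(u^{-n-1})$. This forces $AF_-=BF_+$, which is impossible in lowest terms. The determinant thus satisfies a polynomial with unit constant term modulo $J$, and has an inverse in the image of $S_{n,p}(\CO_\gp)$ in $H_n\otimes H_p$. So this image contains the coefficients of $F_+$ and of $F_-=F_+G$.

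Francis and Graham \cite{FG} show that, over any commutative ring, the centre of $H_n$ consists of the symmetric polynomials in its Murphy operators. This applies to $H_p$ as well, since modulo $J$ we have $M(n+k)=-v^2\overline M(k)-v\delta$, where $\overline M(k)$ is the Murphy operator for the generators $\sigma_i^{-1}$ and parameter $s^{-1}$. So $S_{n,p}(K)$ maps onto the centre of $H_n\otimes H_p$. Given $x$, choose $y\in S_{n,p}(K)$ with $x-y\in J$. Then $x=x\Pi=y\Pi\in S_{n,p}(K)$.
\end{proof}

\section{Bead diagrams and central idempotents.}\label{beads}

The {\em bead set} of a partition is $X(\lambda)=\{\lambda_i-i+\half:i\ge1\}\subset\Z+\half$. Adding a cell of content $c$ moves a bead from $c-\half$ to $c+\half$, so the indicator function of $X(\lambda)$ is
\begin{equation}\label{bead}
\chi_\lambda(t)=\chi_\emptyset(t)+\lambda^{(t-1/2)}-\lambda^{(t+1/2)}.
\end{equation}
Given $d\in\Z$, the {\em $d$-diagram} of $(\lambda,\mu)$ marks each site $t\in\Z+\half$ with
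\[a,\quad b,\quad\times,\quad\circ\qquad\mbox{when}\qquad(\chi_\lambda(t),\chi_\mu(d-t))=(1,0),\ (0,1),\ (1,1),\ (0,0)\]
respectively. Far to the left all sites are $a$, and far to the right all are $b$.

\begin{Def} For a real {\em cut} $m$ put
\[k_{d,m}=\#\{b\mbox{-sites }t\le m\}+\#\{a\mbox{-sites }t>m\}.\]
The {\em defect} $k_d=k_d(\lambda,\mu)$ is the least value of $k_{d,m}$.
\end{Def}

This is the number of cups in the cup diagram of \cite{BS}, but only the following direct consequences of the definition are needed. The defect depends only on the sequence of letters $a$ and $b$. It is zero exactly when no $b$ precedes an $a$, which is so for all large $|d|$. Deleting an adjacent pair $ba$ lowers it by $1$, because a cut between the two is never best and any other cut counts just one of them. Finally, the $d$-diagram of $(\mu,\lambda)$ comes from that of $(\lambda,\mu)$ by reflecting and exchanging $a$ with $b$, so the two have the same defect.

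For each top label set
\[W_{\lambda,\mu}=\prod_{d\in\Z}\epsilon_d^{\,k_d(\lambda,\mu)}\ \Pi_{\lambda,\mu}.\]
In $H_{1,1}$ this is the element $\delta-E$ of the introduction. We shall see that the scalar here is the exact denominator of $\Pi_{\lambda,\mu}$ over $\Lambda$.

Until the end of theorem \ref{line}, fix a prime $\gp$ which contains $\epsilon=\epsilon_d$ and no $[k]$ with $k\ge1$. Write $\CO=\CO_\gp$, with residue field $K$. By (\ref{diff}) the $\xi_c$ are distinct in $K$, and $\eta_{d-c}=\xi_c$ there. All the other $\epsilon_{d'}$ are units in $\CO$, and the idempotents $I_{\lambda,\mu}$ are defined over $\CO$.

\subsection{Interpolation by supersymmetric functions.}

\begin{theorem}\label{interp} For each top label we have $W_{\lambda,\mu}\in S_{n,p}(\CO)$.
\end{theorem}
\begin{proof} The logarithmic derivative of $G$ shows that the function
\[(\alpha,\beta)\mapsto\sum_c\alpha^{(c)}f(\xi_c)-\sum_c\beta^{(c)}f(\eta_c)\]
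lies in $S_{n,p}(\CO)$ for every $f\in\CO[u]$. Given $c_0$, take $f$ to be the product of the factors $u-\xi_c$ with $c\ne c_0$ and the factors $u-\eta_c$, as $c$ runs over a large interval. By (\ref{diff}), $f(\xi_{c_0})$ is a unit times $\epsilon$. So the function $\epsilon\,\alpha^{(c_0)}$ lies in $S_{n,p}(\CO)$. By (\ref{bead}) so does $\epsilon\,\chi_\alpha(t)$, for each site $t$.

Call a label $(\alpha,\beta)$ {\em linked} if $G_{\alpha,\beta}=G_{\lambda,\mu}$ over $K$. For each unlinked label choose $g_i$ whose values there and at $(\lambda,\mu)$ differ by a unit, and let $F_0$ be the product of the elements $g_i-g_i(\alpha,\beta)$. Then $F_0$ is a unit at $(\lambda,\mu)$ and vanishes at all unlinked labels.

Take a cut $m$ with $k_{d,m}=k_d$ in the diagram of $(\lambda,\mu)$, and define $F\in S_{n,p}(\CO)$ by
\[F(\alpha,\beta)=F_0(\alpha,\beta)\prod_{b\mbox{\scriptsize-sites }t\le m}\epsilon\,(1-\chi_\alpha(t))\prod_{a\mbox{\scriptsize-sites }t>m}\epsilon\,\chi_\alpha(t).\]
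Its value at $(\lambda,\mu)$ is a unit times $\epsilon^{k_d}$. It remains to show that it vanishes at every other label.

Suppose that $F(\alpha,\beta)\ne0$. Then $(\alpha,\beta)$ is linked, and comparing orders of poles gives
\[\alpha^{(c)}-\beta^{(d-c)}=\lambda^{(c)}-\mu^{(d-c)}\quad\mbox{for all }c.\]
By (\ref{bead}) the two labels have the same sites $\times$ and $\circ$. The two products in $F$ now show that $X(\alpha)\setminus X(\lambda)$ lies to the right of the cut and $X(\lambda)\setminus X(\alpha)$ to its left. These two finite sets have the same size, and the difference of their sums is $|\alpha|-|\lambda|\le0$. So both are empty. Hence $\alpha=\lambda$, and then $\beta=\mu$.
\end{proof}

\subsection{Closing a string.}

We must show that $W_{\lambda,\mu}$ survives in $H_{n,p}(K)$, and that the centre has gained nothing new. Both come from the map
\[\cl:H_{n,p}\to H_{n,p-1}\]
which closes off the last string on the right. It is a map of $H_{n,p-1}$-bimodules.

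For a top label write
\[L(\lambda,\mu)=\{x\in Z_{n,p}(K):\ xJ=0,\ xI_{\lambda,\mu}=x\}.\]
This contains the image of $W_{\lambda,\mu}$. The central elements killed by $J$ form the direct sum of these spaces. Suppose that $\nu$ is obtained from $\mu$ by removing a cell of content $\kappa$, and put $\Phi(x)=\cl(x)I_{\lambda,\nu}$. The bimodule property shows that $\Phi$ carries $L(\lambda,\mu)$ to $L(\lambda,\nu)$.

\begin{lemma}\label{ratio} Over $\F$ we have
\[\Phi(\Pi_{\lambda,\mu})=\theta\ \frac{\prod_{c\ {\rm addable}}\epsilon_{\kappa+c}}{\prod_{c\ {\rm removable}}\epsilon_{\kappa+c}}\ \Pi_{\lambda,\nu},\]
where $c$ runs over the contents of the addable and removable cells of $\lambda$, and $\theta$ is a ratio of products of nonzero quantum integers.
\end{lemma}
\begin{proof} The left side is central, killed by $J$ and fixed by $I_{\lambda,\nu}$, so it is a multiple of $\Pi_{\lambda,\nu}$. Let $\Delta(\lambda,\mu)$ be the value of the closure in the plane of a minimal idempotent with label $(\lambda,\mu)$. The idempotents $\Pi_{\lambda,\mu}I_{\lambda,\nu}$ and $\Pi_{\lambda,\nu}$ have the same rank, so closing all strings shows that the multiple is $\Delta(\lambda,\mu)/\Delta(\lambda,\nu)$.

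For $v=s^{-N}$ and $N$ large, $\Delta(\lambda,\mu)$ is the quantum dimension of the irreducible module for quantum $gl(N)$ with highest weight
\[w=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1),\]
\cite{KM}. By Weyl's formula this is $\prod_{i<j}[w_i-w_j+j-i]/[j-i]$. Let $\lambda$ and $\mu$ have $l$ and $l'$ rows. In the ratio for $\mu$ and $\nu$, the last $l'$ coordinates contribute a factor independent of $N$, and the others contribute
\[\prod_{i=1}^{N-l'}\frac{[N+\kappa+\lambda_i-i+1]}{[N+\kappa+\lambda_i-i]}
=\frac{[N+\kappa-l]}{[\kappa+l']}\prod_{i=1}^{l}\frac{[N+\kappa+\lambda_i-i+1]}{[N+\kappa+\lambda_i-i]}.\]
Here $[N+j]$ is the value of $\epsilon_j$. Cancelling between rows of equal length gives the stated formula for all large $N$, and hence over $\F$.
\end{proof}

\begin{lemma}\label{inject} If $\lambda$ has no addable cell of content $d-\kappa$ then $\Phi$ is injective on $L(\lambda,\mu)$.
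\end{lemma}
\begin{proof} Work over $K$. Lemma \ref{natural} and (\ref{modJ}) give the following principle.
\begin{quote}
$(*)$ Let $f:\up^{n'}\dn^{p'}\to\up^{n''}\dn^{p''}$ be killed by the ideals $J$ on both sides. If $f=I_{\alpha,\beta}fI_{\alpha',\beta'}$ and $G_{\alpha,\beta}\ne G_{\alpha',\beta'}$, then $f=0$.
\end{quote}
Suppose that $x\in L(\lambda,\mu)$ and $\Phi(x)=0$, and put $y=xI_{\lambda,\nu}$.

First, $\cl(hy)=0$ for every $h\in H_p$. Indeed
\[\cl(hy)=\sum_{|\nu'|=p-1}I_{\lambda,\nu'}\cl(xh)I_{\lambda,\nu},\]
and the terms with $\nu'\ne\nu$ vanish by $(*)$. Since restriction has no multiplicities, $I_\mu I_\nu hI_\nu=I_\mu I_\nu h'$ for some $h'\in H_{p-1}$. So the remaining term is $\Phi(x)h'=0$.

Now bend the last lower end of $y$ round to the top, to get
\[\tilde y=(y\otimes1)(1\otimes\cup):\ \up^n\dn^{p-1}\to\up^n\dn^p\up.\]
I claim that $f\tilde y=0$ for every $f$ from $\up^n\dn^p\up$ to a shorter word. Each matching for $f$ has a cap. We may draw its basis diagram by taking an innermost cap, sliding its left end up to its right end, and joining them. If this cap avoids the last point then $f=f'(j\otimes1)$ with $j:\up^n\dn^p\to\up^{n-1}\dn^{p-1}$, and $jy=0$ because $\iota j\in J$. If it uses the last point then $f=f'(1\otimes\cap)(h\otimes1)$ with $h\in H_p$, and $f\tilde y=f'\cl(hy)=0$. This proves the claim.

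Carry the last upper end of $\tilde y$ over the $p$ downward strings, giving
\[y':\up^n\dn^{p-1}\to\up^{n+1}\dn^p.\]
This is killed by $J$ on both sides, and
\[y'=\sum I_{\lambda^+,\mu}\,y'\,I_{\lambda,\nu},\]
summed over the partitions $\lambda^+$ given by adding a cell to $\lambda$. If the cell has content $c$ then $G_{\lambda^+,\mu}/G_{\lambda,\nu}=(u-\eta_\kappa)/(u-\xi_c)$. This is not $1$, as $c\ne d-\kappa$. So $y'=0$ by $(*)$, and $y=0$.

The central element $x$ thus kills $I_{\lambda,\mu}I_{\lambda,\nu}$, which is a nonzero element of the simple algebra $I_{\lambda,\mu}(H_n\otimes H_p)$. So it kills $I_{\lambda,\mu}$, and $x=0$.
\end{proof}

\begin{theorem}\label{line} The image of $W_{\lambda,\mu}$ in $H_{n,p}(K)$ is nonzero, and spans $L(\lambda,\mu)$.
\end{theorem}
\begin{proof} Suppose first that $k_d=0$. By theorem \ref{interp} the idempotent $\Pi_{\lambda,\mu}$ is then defined over $\CO$. It is killed by $J$ and congruent to $I_{\lambda,\mu}$ modulo $J$. So $\Pi_{\lambda,\mu}H_{n,p}(K)$ is the matrix algebra $I_{\lambda,\mu}(H_n\otimes H_p)$, and $L(\lambda,\mu)$ is its centre. This gives the result.

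Now let $k_d>0$, and use induction on $n+p$. Some $b$ precedes an $a$ with only $\times$ and $\circ$ between them, so the diagram contains one of the adjacent pairs $ba$, ${\times}a$ or ${\circ}a$. A half turn of the plane is an anti-isomorphism $H_{n,p}\to H_{p,n}$. It preserves $J$, and takes $I_{\lambda,\mu}$ to $I_{\mu,\lambda}$ and hence $W_{\lambda,\mu}$ to $W_{\mu,\lambda}$. We may therefore exchange $\lambda$ with $\mu$, which turns ${\circ}a$ into $b{\circ}$.

So assume that the sites $c-\half,c+\half$ read $ba$, ${\times}a$ or $b{\circ}$. In each case $\mu$ has a removable cell of content $\kappa=d-c$, and removing it has the effect
\[ba\ \to\ {\circ}{\times},\qquad{\times}a\ \to\ a{\times},\qquad b{\circ}\ \to\ {\circ}b.\]
In the first case $\lambda$ has a removable cell of content $c$, and the defect falls by $1$. In the other two it has none, and the defect is unchanged. In no case has $\lambda$ an addable cell of content $c$. By lemma \ref{ratio}, $\Phi(W_{\lambda,\mu})$ is a unit of $\CO$ times $W_{\lambda,\nu}$, which by induction is nonzero over $K$ and spans $L(\lambda,\nu)$. Lemma \ref{inject} completes the step.
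\end{proof}

\begin{proof}[of theorem \ref{good}] Both $S_{n,p}$ and $Z_{n,p}$ commute with localisation. By lemma \ref{lift} it is then enough to treat the residue field $K$ of a non-resonant prime $\gp$ of $\Lambda_0$. Every central element killed by $J$ lies in $S_{n,p}(K)$. This is lemma \ref{split} if $\gp$ contains no $\epsilon_d$, and follows from theorems \ref{interp} and \ref{line} otherwise. That settles the case $np=0$.

In general take $x\in Z_{n,p}(K)$. By induction $\rho(x)$ is a polynomial in the $g_m$. Subtracting the same polynomial from $x$ leaves an element of $\ker\rho$, which is killed by $J$.
\end{proof}

\begin{proof}[of theorem \ref{conj}] A $\Lambda$-algebra has no resonant primes, so the first statement follows from theorem \ref{good} and lemma \ref{natural}.

At each prime of $\Lambda$ the elements $W_{\lambda,\mu}$ lie in $S_{n,p}$ over the local ring, and are independent over the residue field. If the prime contains some $\epsilon_d$ this is theorems \ref{interp} and \ref{line}. If not, they are unit multiples of the central idempotents $\Pi I_{\lambda,\mu}$, and we use lemma \ref{split} and theorem \ref{good}. So they lie in $S_{n,p}(\Lambda)\cap\ker\rho$.

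By induction there are $r(n-1,p-1)$ elements of $S_{n-1,p-1}(\Lambda)$ which are independent over every residue field. Lift them to $S_{n,p}(\Lambda)$ and adjoin the $W_{\lambda,\mu}$. This gives $r(n,p)$ elements with the same property. By lemma \ref{lift} they are a basis of the centre over any $\Lambda$-algebra, locally and hence globally.
\end{proof}

\section{Roots of unity.}\label{roots}

For each top label consider the central element
\[V_{\lambda,\mu}=\hk(\lambda)\hk(\mu)\,W_{\lambda,\mu}.\]

\begin{lemma}\label{integral} The element $V_{\lambda,\mu}$ is defined over $\Z[v^{\pm1},s^{\pm1},z^{-1}]$.
\end{lemma}
\begin{proof} This ring has unique factorisation, so it is enough to work at primes of height one. None of these is resonant, as $[k]$ and $\epsilon_d$ have no common factor. If the prime contains no $\epsilon_d$, use $\Pi_{\lambda,\mu}=\Pi I_{\lambda,\mu}$ and lemma \ref{split}. Otherwise use theorem \ref{interp}.
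\end{proof}

Let $\gq$ be the kernel of a homomorphism $\Lambda_0\to{\bf C}$, $(v,s)\mapsto(v_0,s_0)$, where $\zeta=s_0^2$ has finite order $e\ge2$ and $v_0^2=\zeta^{d_0}$. Since $z\notin\gq$, each $V_{\lambda,\mu}$ lies in $Z_{n,p}(\CO_\gq)$. Throughout this section limits are taken as $n\to\infty$ with $(\ln n)^9\le p\le n$, and $C_1,C_2,\ldots$ are positive constants which depend only on $e$.

\begin{theorem}\label{most} The proportion of top labels with $V_{\lambda,\mu}\in S_{n,p}(\CO_\gq)$ tends to $0$.
\end{theorem}

\subsection{Counting supersymmetric functions.}

Define $\deg(\lambda,\mu)$ to be the number of hooks of $\lambda$ and $\mu$ with length divisible by $e$, plus the sum of the defects $k_d(\lambda,\mu)$ over all $d\equiv d_0\bmod e$. Put $\gamma=\pi\sqrt{2/3}$. By the formula of Hardy and Ramanujan, $\pi(n)\sim\exp(\gamma\sqrt n)/(4\sqrt3\,n)$, the number of top labels satisfies
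\begin{equation}\label{HR}
\pi(n)\pi(p)\ge C_1n^{-2}\exp\big(\gamma(\sqrt n+\sqrt p)\big).
\end{equation}

\begin{lemma}\label{few} For $D>0$, at most $(n+p+1)^e\exp(\gamma\sqrt{eD})$ top labels have both $\deg(\lambda,\mu)\le D$ and $V_{\lambda,\mu}\in S_{n,p}(\CO_\gq)$.
\end{lemma}
\begin{proof} Map $\CO_\gq$ to ${\bf C}[[\hbar]]$ by $s=s_0\exp(\hbar/2)$ and $v=v_0\exp(\hbar/4)$. Then $[k]$ has order $1$ if $e$ divides $k$, and $\epsilon_d$ has order $1$ if $d\equiv d_0$. The others are units. So $V_{\lambda,\mu}$ has order exactly $\deg(\lambda,\mu)$ at its own label, and vanishes at the rest.

The ring $\CO_\gq$ contains $\bf Q$ and $z^{-1}$. Hence $S_{n,p}(\CO_\gq)$ is generated by the power sums $\sum T(j)^m-\sum(v^2U(k))^m$. The value of one of these at $(\alpha,\beta)$ is
\[\sum_{i\bmod e}\zeta^{mi}\sum_{j\ge0}\frac{(m\hbar)^j}{j!}\,\tau_{i,j},\qquad
\tau_{i,j}=\sum_{c\equiv i}\alpha^{(c)}c^j-\sum_{d_0-c\equiv i}\beta^{(c)}(\half-c)^j.\]
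Give $\tau_{i,j}$ weight $j$. In any element of $S_{n,p}(\CO_\gq)$, the coefficient of $\hbar^k$ is then a polynomial of weight at most $k$ in the complex functions $\tau_{i,j}$. For each label counted in the lemma, it follows that the indicator function of that label is a polynomial of weight at most $D$.

These indicator functions are independent, so we need only bound the dimension of the space of such polynomial functions. The $e$ functions $\tau_{i,0}$ take at most $(n+p+1)^e$ joint values. For any $\theta>0$, the number of monomials of weight at most $D$ in the others is at most
\[\exp(\theta D)\prod_{j\ge1}(1-\exp(-\theta j))^{-e}\le\exp\Big(\theta D+\frac{e\pi^2}{6\theta}\Big).\]
The best choice of $\theta$ gives $\exp(\gamma\sqrt{eD})$.
\end{proof}

Comparison with (\ref{HR}) shows that the critical size for $e\deg(\lambda,\mu)$ is $(\sqrt n+\sqrt p)^2$. Most labels fall a little short of it.

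\begin{lemma}\label{small} The proportion of top labels with
\[e\deg(\lambda,\mu)\le(\sqrt n+\sqrt p)^2-C_2\sqrt n\,p^{1/8}\]
tends to $1$.
\end{lemma}

\begin{proof}[of theorem \ref{most}] Let $eD$ be the bound in lemma \ref{small}. Then $\sqrt{eD}\le\sqrt n+\sqrt p-C_2p^{1/8}/4$. By lemma \ref{few} and (\ref{HR}), the proportion of top labels with degree at most $D$ and $V_{\lambda,\mu}\in S_{n,p}(\CO_\gq)$ is at most
\[C_1^{-1}n^2(2n+1)^e\exp(-\gamma C_2p^{1/8}/4).\]
This tends to $0$, because $p^{1/8}\ge(\ln n)^{9/8}$. The proportion with larger degree tends to $0$ by lemma \ref{small}.
\end{proof}

\subsection{Shuffling two bead sets.}

Take two copies of $\Z+\half$. A point $x$ of the first has {\em height} $x/\sqrt n$ and {\em colour} $x\bmod e$, and is {\em occupied} if $x\in X(\lambda)$. A point $y$ of the second has height $y/\sqrt p$ and colour $d_0-y\bmod e$, and is occupied if $y\in X(\mu)$. Order all the points by height, placing $y$ above $x$ in a tie. An {\em inversion} is a pair of points of the same colour, the lower one empty and the upper one occupied.

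The inversions within one copy correspond to the hooks with length divisible by $e$. A pair $x,y$ from different copies has a single colour when $d=x+y\equiv d_0$, and $x$ is above $y$ when
\[x>m_d=\frac{d\sqrt n}{\sqrt n+\sqrt p}.\]
So there are exactly $k_{d,m_d}$ inversions with $x+y=d$. Writing $Q$ for the total number of inversions, we have
\begin{equation}\label{gain}
\deg(\lambda,\mu)=Q-\sum_{d\equiv d_0}(k_{d,m_d}-k_d),
\end{equation}
and every term of the sum is non-negative.

\begin{lemma}\label{inv} For every top label $Q\le(\sqrt n+\sqrt p)^2/e+10\sqrt n$.
\end{lemma}
\begin{proof} Call a point {\em displaced} if it is positive and occupied, or negative and empty. In the first copy the absolute values of the displaced points add to $n$, and there are at most $2\sqrt n$ of them. The same holds with $p$ in the second. So there are at most $4\sqrt n$ displaced points, and their absolute heights add to $\sqrt n+\sqrt p$.

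For a displaced point $w$ of height $\pm h$, let $q(w)$ count the points of its colour which lie between $0$ and $w$ in the order. Then $q(w)\le h(\sqrt n+\sqrt p)/e+2$. In a colour with $i$ positive and $j$ negative displaced points, the number of inversions is
\[\sum_wq(w)-\binom i2-\binom j2+ij\ \le\ \sum_w\big(q(w)+\half\big).\]
Now add over the colours.
\end{proof}

It remains to see that the straight line of cuts $m_d$ can usually be improved. For this I use independent random beads, a standard device in the study of random partitions; compare \cite{Fristedt}.

\begin{proof}[of lemma \ref{small}] Put $\ell=\lfloor p^{1/4}\rfloor$. For $d\equiv d_0$ with $0\le d\le\sqrt n$ set
\[Y_d=\sum_{m_d<x\le m_d+\ell}\big(\chi_\lambda(x)-\chi_\mu(d-x)\big)=k_{d,m_d}-k_{d,m_d+\ell},\]
and let $Y=\sum_d\max(Y_d,0)$. By (\ref{gain}), $\deg(\lambda,\mu)\le Q-Y$. In view of lemma \ref{inv} it is enough to show that $Y\ge C_3\sqrt{n\ell}$ for all but a vanishing proportion of the top labels.

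The first formula for $Y_d$ makes sense for any set of occupied points. Occupy the points independently, a point of height $h$ with probability $1/(1+\exp(\gamma h/2))$. The configuration of a given top label then has probability
\[\exp\big(-\gamma(\sqrt n+\sqrt p)/2\big)\prod_{\rm points}\big(1+\exp(-\gamma|h|/2)\big)^{-1}.\]
The function $\ln(1+\exp(-\gamma h/2))$ is convex, and its integral over $h>0$ is $\gamma/4$. Bounding the midpoint sums by integrals shows that this probability is at least
\begin{equation}\label{prob}
\exp\big(-\gamma(\sqrt n+\sqrt p)\big).
\end{equation}

The $2\ell$ points involved in $Y_d$ have heights within $\ell/\sqrt p$ of $d/(\sqrt n+\sqrt p)\in[0,1]$. Their probabilities are bounded away from $0$ and $1$, and differ by $O(\ell/\sqrt p)$. So $Y_d$ has mean $O(\ell^2/\sqrt p)=O(1)$ and variance of order $\ell$. By the Berry--Esseen theorem it exceeds $\sqrt\ell$ with probability bounded below, once $\ell$ is large. Hence the expectation of $Y$ is at least $2C_3\sqrt{n\ell}$, for a suitable $C_3$.

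Let $N_w$ be the number of $Y_d$ which involve the point $w$. Changing the state of $w$ alters $Y$ by at most $N_w$. Both $m_d$ and $d-m_d$ are linear in $d$, with slope at least $\frac12\sqrt{p/n}$, so $N_w\le3\ell\sqrt{n/p}$. Also $\sum N_w\le2\ell(\sqrt n+1)$. Therefore
\[\sum N_w^2=O(\ell^2n/\sqrt p)=O(n).\]
McDiarmid's inequality \cite{McD} bounds the probability that $Y$ falls $t$ or more below its mean by $\exp(-2t^2/\sum N_w^2)$. So $Y<C_3\sqrt{n\ell}$ has probability at most $\exp(-C_4\ell)$.

By (\ref{prob}) and (\ref{HR}), the proportion of top labels with $Y<C_3\sqrt{n\ell}$ is at most $C_1^{-1}n^2\exp(-C_4\ell)$. This tends to $0$, since $\ell\ge\lfloor(\ln n)^{9/4}\rfloor$.
\end{proof}

The last step is to reach an arbitrary resonant prime from a complex one.

\begin{proof}[of theorem \ref{bad}] Let $\gp$ be the prime of $\Lambda_0$ below the given resonant prime, with $[e],\epsilon_d\in\gp$. Using $\epsilon_d=s^d\delta+v[d]$ to eliminate $\delta$ gives
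\[\Lambda_0/([e],\epsilon_d)\cong\Z[v^{\pm1},s^{\pm1}]/([e],\,v^2-s^{2d}),\]
which is free of finite rank over $\Z$. Choose a prime $\gq\subset\gp$ minimal over $([e],\epsilon_d)$. It consists of zero divisors in this quotient, so it contains no nonzero integer, and $\Lambda_0/\gq$ embeds in $\bf C$. There $[e]=0$ makes $s^2$ a root of unity other than $1$, whose order divides $e$, and $v^2=s^{2d}$.

By theorem \ref{most}, $S_{n,p}(\CO_\gq)\ne Z_{n,p}(\CO_\gq)$ in the stated range, with $n_0$ depending only on $e$. Now $\CO_\gq$ is a localisation of $\CO_\gp$. Equality over the given field would imply equality over $\CO_\gq$, by lemma \ref{lift}. So would equality over the given localisation of $\Lambda_0$, on localising further.
\end{proof}

\begin{remark} The argument does not locate the smallest $(n,p)$ at which a given resonant field fails, and it says nothing when $p$ is very small compared with $n$. Nor does it give the dimension of the centre over a resonant field, which by lemma \ref{lift} is at least $r(n,p)$.
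\end{remark}

\end{document}
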